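\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\Ad}{Ad}

\title{Non-Abelian Born--Infeld solitons with prescribed nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that pure non-Abelian Born--Infeld theory has smooth static solutions of finite energy, both in flat space and for every value of the gravitational coupling. For the ordinary trace action and any compact simple gauge group of rank $\ell$, there is a solution for every choice of $\ell$ node numbers, not all zero. It has full holonomy when these numbers are distinct. For $SU(2)$ the same holds for the symmetrized trace action. In particular, we establish the existence of the glueballs and gravitating solitons computed by Gal'tsov and Kerner, by Dyadichev and Gal'tsov, and by Wirschins, Sood and Kunz.
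\end{abstract}
\maketitle

\section{Introduction}

On Minkowski space, the only static Yang--Mills field of finite energy is the vacuum \cite{Col,Des}. The obstruction is scale invariance, and it can be removed by adding gravity. The resulting solitons were discovered numerically by Bartnik and McKinnon \cite{BM}, and their existence was proved in \cite{SW,BFM}. String theory leads to another way of breaking scale invariance, which needs no additional field: the quadratic action is replaced by one of Born--Infeld type \cite{Ts}.

Gal'tsov and Kerner \cite{GK} found numerically that the $SU(2)$ Born--Infeld action with the ordinary trace has a sequence of particle-like solutions in flat space. These \emph{classical glueballs} are labelled by the number of zeros of a radial amplitude. Gravitating versions were computed in \cite{WSK,DG1}. The action that arises in string theory involves Tseytlin's symmetrized trace instead, and the corresponding solutions were computed in \cite{DG2}.

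Much less has been proved. The letter \cite{GK} outlines a shooting argument for $SU(2)$ in flat space with the ordinary trace, but does not give the estimates needed to carry it out. The papers \cite{DG1,DG2} only indicate that a proof might follow similar lines. We know of no complete existence proof in any of these cases. We also know of no solutions for groups of higher rank, apart from embeddings of the $SU(2)$ ones. In higher rank, shooting with one parameter is no longer sufficient; see \cite{Kun,OK1,OK2} for the analogous difficulty with the quadratic action.

Our purpose is to settle the existence problem for all these models. Let $G$ be a compact connected simple Lie group of rank $\ell$, and fix an invariant inner product on its Lie algebra $\g$. A connection $A$ on $\R^3$ with curvature $F$ has magnetic field $B_j=\frac12\epsilon_{jkl}F_{kl}\in\g$. The energy density is $\Psi(B)-1$, where either
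\begin{equation}\tag{Tr}\label{Tr}
\Psi(B)=\sqrt{1+|B_1|^2+|B_2|^2+|B_3|^2},
\end{equation}
or $G=SU(2)$ and
\begin{equation}\tag{STr}\label{STr}
\Psi(B)=\frac1{4\pi}\int_{S^2}\psi\big(|\omega\cdot B|^2\big)\,d\omega,
\qquad \psi(z)=\frac{1+2z}{\sqrt{1+z}}.
\end{equation}
Formula \eqref{STr} is the sum of the symmetrized trace series. Indeed, for commuting $B_j$ it gives $\sqrt{1+|B|^2}$, the powers of $\omega\cdot B$ are totally symmetrized products, and the square of a traceless $2\times2$ matrix is scalar. On spherically symmetric fields it agrees with \cite[(28)]{DG2}. Both functions $\Psi$ are smooth, have positive definite Hessian, and grow linearly.

We look for a metric $\mathbf g=-U^2dt^2+\Omega^4|dx|^2$ on $\R\times\R^3$ and a static, purely magnetic field. With $\cB=\Omega^{-4}B$ and $\cH=\nabla\Psi(\cB)$, the field equations are
\begin{equation}\label{eq}
\begin{cases}
\epsilon_{jkl}\,(\partial_k+\operatorname{ad}A_k)\big(U\Omega^2\cH_l\big)=0,\\[1mm]
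\operatorname{Ric}_{\mathbf g}-\frac12\operatorname{Scal}_{\mathbf g}\,\mathbf g=2\kappa\,\mathcal T.
\end{cases}
\end{equation}
Here $\kappa\ge0$ is the gravitational coupling and, in an orthonormal frame,
\[
\mathcal T_{00}=\Psi(\cB)-1,\quad \mathcal T_{0j}=0,\quad
\mathcal T_{jk}=\big(\langle\cH,\cB\rangle-\Psi(\cB)+1\big)\delta_{jk}-\langle\cH_j,\cB_k\rangle .
\]
Spherically symmetric connections of the principal type are described by $\ell$ radial amplitudes $w_1,\dots,w_\ell$; see \eqref{ansatz}. We prove the following.

\begin{Th}\label{main}
Let $\Psi$ be given by \eqref{Tr} or \eqref{STr}, let $\kappa\ge0$, and let $n_1,\dots,n_\ell$ be nonnegative integers, not all zero. Then \eqref{eq} has a spherically symmetric solution $(A,U,\Omega)$, smooth on all of $\R^3$, with the following properties.
\begin{itemize}
\item[(i)] $U$ and $\Omega$ are positive, and $U=\Omega=1$ if $\kappa=0$. At infinity, $U-1$ and $\Omega-1$ are $O(|x|^{-1})$ and $|B|=o(|x|^{-2})$. Moreover
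\[
0<\int_{\R^3}\big(\Psi(\cB)-1\big)\Omega^6\,dx<+\infty .
\]
\item[(ii)] Each $w_i$ takes values in $[-1,1]$, tends to $1$ at the origin and to $(-1)^{n_i}$ at infinity, and has exactly $n_i$ zeros.
\item[(iii)] If $n_1,\dots,n_\ell$ are pairwise distinct, the holonomy algebra of $A$ is $\g$. Different such choices of $(n_1,\dots,n_\ell)$ give solutions that are not gauge equivalent.
\end{itemize}
\end{Th}

Thus every compact simple group has infinitely many irreducible glueballs in flat space, and infinitely many irreducible solitons for each $\kappa>0$. The case \eqref{Tr} with $G=SU(2)$ and $\kappa=0$ is the statement made in \cite{GK}. We do not address uniqueness, black holes, or the symmetrized trace in higher rank.

The equations lose ellipticity where the field is large. We truncate them and then remove the truncation by an a priori gradient bound, a device used for scalar Born--Infeld equations in \cite{BDD,MP}. Here the bound comes from a monotonicity formula for the radial pressure. We solve a Neumann problem outside a small ball by applying the Poincar\'e--Miranda theorem to Pr\"ufer angles; see \cite{CDP} for that technique. We then let the ball shrink and show that no zero is lost. The gravitational variables and the Buchdahl-type bound in \eqref{K} are adapted from \cite{BFM}. The last difficulty is the origin, where the limit could a priori have an unbounded field. Excluding this takes a different argument for each trace.

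Section \ref{seff} contains the radial equations, the a priori bounds and the truncation. In Section \ref{sepr} we construct the profiles. Sections \ref{setr} and \ref{sestr} treat the origin and complete the proof, for \eqref{Tr} and \eqref{STr} respectively.

Throughout, $c$ and $C$ denote positive constants whose value may vary. We write $\nu_+=\max\{\nu,0\}$, $\one=(1,\dots,1)$ and $\cQ=[-1,1]^\ell$. A dot is the derivative with respect to $\tau=\ln|x|$.

\section{Radial framework}\label{seff}

We recall the ansatz of \cite{Kun,OK1}. Choose orthogonal bases $X_i,Y_i$ of the root planes of the simple roots, with $|X_i|^2=|Y_i|^2=:k_i$, and put $T_i=[X_i,Y_i]$. By \cite{Kos}, they can be scaled so that $L_1=\sum X_i$, $L_2=\sum Y_i$ and $L_3=\sum T_i$ span a principal $\mathfrak{su}(2)$, with $[L_1,L_2]=L_3$ and cyclically. Setting $Q_{ij}=\langle T_i,T_j\rangle$ and $M_{ij}=Q_{ij}/k_i$, we have
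\begin{equation}\label{comm}
\begin{gathered}
{[X_i,Y_j]}+[X_j,Y_i]=2\delta_{ij}T_i,\qquad [X_i,X_j]+[Y_i,Y_j]=0,\\
[T_j,X_i]=M_{ij}Y_i,\qquad [T_j,Y_i]=-M_{ij}X_i .
\end{gathered}
\end{equation}
The matrix $Q$ is positive definite and $\sum_jM_{ij}=1$. Its off-diagonal entries are nonpositive, and negative on the edges of the Dynkin diagram. On $\R^\ell$ we use the inner product $\langle u,v\rangle=\sum k_iu_iv_i$, and we define
\[
V(w)=\sum_{i,j}Q_{ij}(1-w_i^2)(1-w_j^2),\qquad f_i(w)=\sum_jM_{ij}(1-w_j^2),\qquad V_0=\max_{\cQ}V .
\]

Let $\vartheta,\varphi$ be spherical coordinates in which $x/|x|$ is obtained from $e_3$ by rotating through $\vartheta$ about $e_1$ and then through $\varphi$ about $e_3$. Put $\Gamma=\exp(\varphi L_3)\exp(\vartheta L_1)$ and
\begin{equation}\label{ansatz}
A=-\sum_i\big(1-w_i(\tau)\big)\Theta_i,\qquad \Theta_i=\Ad(\Gamma)\big(X_i\,d\vartheta+Y_i\sin\vartheta\,d\varphi\big).
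\end{equation}
The $\Theta_i$ are smooth equivariant one-forms on $S^2$, and $\sum\Theta_i=|x|^{-2}\sum_jL_j(x\times dx)_j$. The gauge transformation $\Gamma$ turns $A$ into
\[
W_1\,d\vartheta+(W_2\sin\vartheta+L_3\cos\vartheta)\,d\varphi,\qquad W_1=\sum w_iX_i,\quad W_2=\sum w_iY_i .
\]

Let $U$ and $\Omega$ be radial, and set
\[
r=|x|\Omega^2,\qquad s=r^2,\qquad \nu=\dot r/r,\qquad \chi=\dot U/U .
\]
The spatial metric is then $r^2(d\tau^2+g_{S^2})$. Up to sign, the tangential components of $\cB$ are $\dot W_2/s$ and $\dot W_1/s$, and the radial one is $T/s$ with $T=\sum(1-w_j^2)T_j$. They are mutually orthogonal, with squared lengths $\eta,\eta,\xi$, where
\[
\xi=V(w)/s^2,\qquad \eta=|\dot w|^2/s^2 .
\]
Hence $\Psi(\cB)=\Phi(\xi,\eta)$, with
\[
\Phi=R:=\sqrt{1+\xi+2\eta}\quad\text{for \eqref{Tr}},\qquad
\Phi=\int_0^1\psi\big(\xi\sigma^2+\eta(1-\sigma^2)\big)\,d\sigma\quad\text{for \eqref{STr}}.
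\]
We introduce
\[
a=\Phi_\eta,\qquad b=2\Phi_\xi,\qquad q=\Phi-2a\eta,\qquad h=q-b\xi,\qquad P=sq .
\]
The field $\cH$ is obtained by multiplying the tangential components of $\cB$ by $a$ and the radial one by $b$. The radial and tangential pressures are $1-q$ and $1-h-a\eta$.

\begin{Lem}\label{lePhi}
In both models $\Phi(\xi,0)=\sqrt{1+\xi}$ and $a(0,0)=b(0,0)=1$. For all $\xi,\eta\ge0$:
\begin{itemize}
\item[(i)] $a+2\eta a_\eta>0$, $\ c/R\le a\le1$, $\ c/R\le b\le C/R$, $\ a\sqrt\eta\le C$, $\ a(\xi\eta)^{1/4}\le C$;
\item[(ii)] $\Phi\ge cR$, $\ \Phi+h\ge2$, $\ 0<h\le1/R$, $\ h+a\eta\ge c(1+\xi)^{-1/2}$;
\item[(iii)] $0<q\le\sqrt{1+\xi}$ and $q\le C(1+\xi)/R$.
\end{itemize}
\end{Lem}

\begin{proof}
For \eqref{Tr} we have $a=b=h=1/R$, and the claims are elementary. For \eqref{STr}, put $z=\xi\sigma^2+\eta(1-\sigma^2)$, so that
\[
a=\int_0^1(1-\sigma^2)\psi'(z)\,d\sigma,\qquad b=\int_0^12\sigma^2\psi'(z)\,d\sigma .
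\]
One computes
\begin{equation}\label{psi}
1\le\sqrt{1+z}\,\psi'\le\tfrac32,\quad \psi''<0,\quad \psi'+2z\psi''=\tfrac32(1+z)^{-5/2},\quad \psi-2z\psi'=(1+z)^{-3/2}.
\end{equation}
Now (i) follows from the inequalities $\xi+\eta\ge z\ge\max\{\xi\sigma^2,\eta(1-\sigma^2)\}$. The bound $\Phi\ge cR$ follows from $\psi\ge\sqrt{1+z}$. Concavity of $\Phi$ gives $1\le\Phi-\xi\Phi_\xi-\eta\Phi_\eta=(\Phi+h)/2$. The last identity in \eqref{psi} gives $h=(1+\eta)^{-1}(1+\xi)^{-1/2}$, which yields the rest of (ii). Finally, (iii) follows from $q_\eta=-(a+2\eta a_\eta)<0$ and $q=h+b\xi$.
\end{proof}

The first equation in \eqref{eq} reduces to $[W_1,\dot W_1]+[W_2,\dot W_2]=0$, which holds by \eqref{comm}, together with
\[
(Ua\dot W_1/r)^{\textstyle\cdot}=-(Ub/r)[W_2,T],\qquad (Ua\dot W_2/r)^{\textstyle\cdot}=(Ub/r)[W_1,T].
\]
Together with the Einstein equations, this leads us to the following system for $Z=(r,\nu,\chi,w,\dot w)$:
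\begin{equation}\label{S}
\begin{cases}
\dot r=\nu_+r,\\
\dot\nu=\nu_+\chi-2\kappa sa\eta,\\
\dot\chi=-\chi(\chi+\nu_+)+2\kappa s(1-h)-D\chi^2,\\
(a\dot w_i)^{\textstyle\cdot}+(\chi-\nu_+)a\dot w_i+bf_i(w)w_i=0,
\end{cases}
\qquad D:=\nu_+^2+2\nu_+\chi-1+2\kappa(P-s).
\end{equation}
When $\nu>0$ and $D=0$, this system is equivalent to \eqref{eq} on $\R^3\setminus\{0\}$. Indeed, $D=0$ is the radial Einstein equation. The equation for $\nu$ is then the $tt$ component, and the equation for $\chi$ is the one for $\operatorname{Ric}_{tt}$. The positive part $\nu_+$ and the term $D\chi^2$ are artificial. They prevent orbits from collapsing, and they will disappear in the end.

By Lemma \ref{lePhi}(i), the last equation can be solved for $\ddot w$. It says that $w_i$ solves the linear equation
\begin{equation}\label{lin}
\ddot v=\gamma\dot v-\beta_iv,\qquad \beta_i=\frac baf_i(w),
\end{equation}
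where $\gamma$ is the locally Lipschitz function of $Z$ given by
\begin{equation}\label{gamma}
(a+2\eta a_\eta)\gamma=a(\nu_+-\chi)+a_\xi\Big(4\nu_+\xi-\frac{\dot V}{s^2}\Big)+a_\eta\Big(4\nu_+\eta-\frac{b\dot V}{2as^2}\Big).
\end{equation}
Here $\dot V=-4\sum k_if_iw_i\dot w_i$. Multiplying the last equation in \eqref{S} by $k_i\dot w_i$ and summing over $i$, we obtain the monotonicity formula
\begin{equation}\label{mono}
\dot q=-2\nu_+b\xi+2(\nu_++\chi)a\eta,\qquad \dot P=2s\big(\nu_+h+(\nu_++\chi)a\eta\big).
\end{equation}

Let $c_0\le1$ be the constant in the last inequality of Lemma \ref{lePhi}(ii), and put $\varpi(s)=c_0\big(\sqrt{s^2+V_0}-\sqrt{V_0}\big)$. Note that $\varpi(s)\le s$. Let $\cK$ be the set of states with $r>0$ and
\begin{equation}\label{K}
\begin{gathered}
w\in\cQ,\qquad 0\le\chi\le\sqrt{2\kappa}\,r,\qquad P\ge\varpi(s),\qquad D\ge0,\\
D=0\ \text{ and }\ \chi+2\nu\le2\quad\text{whenever }\nu>0 .
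\end{gathered}
\end{equation}
This set is closed in $\{r>0\}$. A solution of \eqref{S} with values in $\cK$ will be called \emph{admissible}. If $\kappa=0$, admissible solutions have $\nu=1$ and $\chi=0$. Lemma \ref{lePhi}(iii) gives the gradient bound
\begin{equation}\label{grad}
R\le\Lambda(r):=C\,\frac{s^2+V_0}{s\,\varpi(s)}\qquad\text{on }\cK,
\end{equation}
and $\Lambda$ is bounded for $r\ge1$.

\begin{Lem}\label{leK}
A solution of \eqref{S} that starts in $\cK$ remains in $\cK$ as long as $w\in\cQ$. If $\nu(\tau_0)\le0$, then $\nu\le0$ for all later times.
\end{Lem}

\begin{proof}
Since $h\le1$, $\chi$ remains nonnegative. The last assertion follows from $\dot\nu\le\nu_+\chi$. By \eqref{mono}, $\dot D=-2\nu\chi^2D$ while $\nu>0$, and $\dot D=2\kappa\dot P\ge0$ afterwards. So the conditions on $D$ persist. It follows that $\dot\chi\le2\kappa s-\chi^2$. As $r$ is nondecreasing, $\chi\le\sqrt{2\kappa}\,r$ persists. Next, $\dot P\ge\dot s(h+a\eta)\ge\dot s\,\varpi'(s)$, so $P\ge\varpi(s)$ persists.

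Finally, let $\nu>0$ and $\zeta=\chi+2\nu$. The inequality $\Phi+h\ge2$ can be written as $1-h-2a\eta\le q-1$. Using $D=0$, we get
\[
\dot\zeta=-\chi^2+\nu\chi+2\kappa s(1-h-2a\eta)\le1-\chi^2-\nu\chi-\nu^2\le1-\zeta^2/4 .
\]
Hence $\zeta\le2$ persists.
\end{proof}

We now truncate. Given $Z$, let $\hat Z$ be obtained by replacing $\nu$ with $\min\{\nu,2\}$ and by projecting
\[
\chi\ \text{ onto }[-1,\sqrt{2\kappa}\,r+1],\qquad w\ \text{ onto }\cQ,\qquad \dot w\ \text{ onto the ball of radius }s\Lambda(r)+1 .
\]
The \emph{truncated system} consists of the first three equations of \eqref{S}, with right-hand sides evaluated at $\hat Z$, together with
\[
\ddot w_i=\gamma(\hat Z)\dot w_i-\beta_i(\hat Z)w_i .
\]
It is locally Lipschitz, and its coefficients are bounded when $r$ ranges in a compact subset of $(0,+\infty)$. Its solutions therefore exist for all positive times and depend continuously on the initial data.

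\begin{Lem}\label{letrunc}
Let $Z$ solve the truncated system with $Z(0)\in\cK$, and let $T>0$.
\begin{itemize}
\item[(i)] If $|w_j(\tau_0)|>1$, then $|w_j|>1$ and $w_j\dot w_j>0$ on $[\tau_0,+\infty)$.
\item[(ii)] If $w_j(0)=1$ and $\dot w_j(0)=0$, then $w_j\ge1$ and $\dot w_j\ge0$ for all $\tau\ge0$.
\item[(iii)] If $w(T)\in\cQ$, then $Z$ is an admissible solution of \eqref{S} on $[0,T]$.
\end{itemize}
\end{Lem}

\begin{proof}
If $|w_j|\ge1$, then $\beta_j(\hat Z)\le0$, because $M_{ji}\le0$ for $i\ne j$. In (i), there is a time before $\tau_0$ at which $|w_j|>1$ and $w_j\dot w_j>0$. From then on, $e^{-\int\gamma}|\dot w_j|$ is nondecreasing, which proves the claim. For (ii), the vector field does not point out of the closed convex set $\{w_j\ge1,\ \dot w_j\ge0\}$, so this set is forward invariant.

In (iii) we have $w\in\cQ$ on $[0,T]$ by (i). By \eqref{grad}, $\hat Z=Z$ for all states near $\cK$ with $w\in\cQ$. The conclusion follows from Lemma \ref{leK} and a continuity argument.
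\end{proof}

\section{Profiles with prescribed nodes}\label{sepr}

For a nontrivial solution $v$ of \eqref{lin}, let $\theta$ be a continuous argument of $v-\mathrm i\dot v$. Then
\begin{equation}\label{prufer}
\dot\theta=\sin^2\theta+\gamma\sin\theta\cos\theta+\beta_i\cos^2\theta .
\end{equation}
The zeros of $v$ are simple, and $\dot\theta=1$ at each of them. If $\gamma$ and $\beta_i$ converge as $\tau\to+\infty$ and their limits satisfy $\gamma^2<4\beta_i$, then $v$ has infinitely many zeros.

We first study admissible solutions at large radius. Put
\[
m=\tfrac12r(1-\nu^2),\qquad E=s^2(1-q).
\]

\begin{Lem}\label{lefar}
There is $s_0\ge1$ with the following property. Every admissible solution, on any interval of length at least $1$ where $s\ge s_0$, satisfies $\nu\ge1/8$, $|\dot w|\le C$ and
\[
0\le\frac{dm}{dr}\le\frac Cs,\qquad E=|\dot w|^2-\tfrac12V+O(s^{-2}),\qquad \dot E=2(\nu-\chi)|\dot w|^2+O(s^{-2}).
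\]
Moreover $\gamma=\nu-\chi+O(s^{-2})$ and $b/a=1+O(s^{-2})$. The constants do not depend on the solution.
\end{Lem}

\begin{proof}
Since $P-s\le V_0/(2s)$ and $D\ge0$, we have $\nu_+(\nu_++2\chi)\ge1/2$ for large $s$. Thus $\nu>0$, and $\chi+2\nu\le2$ gives $\nu\ge1/8$. By \eqref{grad}, $a$ and $b$ lie between two positive constants. Every interval of length $1$ contains a point where $|\dot w_i|\le2$. Gronwall's lemma applied to $a\dot w_i$ then gives $|\dot w|\le C$.

Hence $\xi$ and $\eta$ are $O(s^{-2})$. The remaining estimates follow from $\Phi=1+\xi/2+\eta+O(s^{-4})$, from \eqref{gamma} and \eqref{mono}, and from the identity $dm/dr=\kappa s(\Phi-1)$.
\end{proof}

\begin{Lem}\label{lefor}
Let $Z$ be admissible on $[0,+\infty)$. Then $\dot w\to0$ and $w$ has a limit $w^*$ as $\tau\to+\infty$.
\begin{itemize}
\item[(i)] If $w_i^*=0$, every solution of \eqref{lin} with that index $i$ has infinitely many zeros.
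\item[(ii)] If no $w_i^*$ vanishes, then $w^*$ is a vertex of $\cQ$, $r\to+\infty$, $E\to0$, and $1-\nu$ and $\chi$ are $O(1/r)$. Moreover $\nu>0$ on $[0,+\infty)$.
\end{itemize}
\end{Lem}

\begin{proof}
The set $\mathcal Z=\{w:f_i(w)w_i=0\text{ for all }i\}$ is finite, because the principal submatrices of $Q$ are invertible. Its points without zero components are the vertices of $\cQ$. Also, $f_i(w)\ge1$ whenever $w_i=0$.

{\sc Case 1}: $r\to+\infty$. By Lemma \ref{lefar}, $m$ is bounded, so $1-\nu$ and $\chi\le2(1-\nu)$ are $O(1/r)$. Since $E$ is bounded, $\int^{\infty}|\dot w|^2<+\infty$. Since $\ddot w$ is bounded, $\dot w\to0$. Integrating \eqref{lin} over unit intervals shows that all limit points of $w$ lie in $\mathcal Z$, so $w$ converges. We have $\gamma\to1$ and $\beta_i\to f_i(w^*)$, which gives (i). Assertion (ii) follows from Lemmas \ref{lefar} and \ref{leK}.

{\sc Case 2}: $r$ is bounded. Then $\kappa>0$, and $(r,\nu_+,\chi,w,\dot w)$ stays in a compact set by \eqref{grad}. The function $\nu_+$ is Lipschitz and integrable, so $\nu_+\to0$. From $D\ge0$ we get $\liminf2\kappa(P-s)\ge1$. By Lemma \ref{lePhi}, this gives $\xi\ge c$ and $1-h\ge c$ for large $\tau$. The equation for $\chi$ then gives $\chi\ge c$ for large $\tau$.

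As $P$ is bounded, \eqref{mono} yields $\int^\infty|\dot w|^2<+\infty$. As in Case 1, $\dot w\to0$ and $w\to w^*\in\mathcal Z$. Now $V(w^*)>0$, so some $w_i^*$ vanishes and only (i) has to be proved. Let $s_*$ and $R_*>1$ be the limits of $s$ and $R$. Then
\[
h\to1/R_*,\qquad b\to1/R_*,\qquad 1+D\to2\kappa s_*(R_*-1).
\]
The equation for $\chi$ therefore implies $\chi^2\to1/R_*$. By \eqref{gamma}, $\gamma^2\to1/R_*$. If $w_i^*=0$, then $\lim\beta_i\ge1/R_*$ because $a\le1$. Hence (i) holds.
\end{proof}

The next lemma prevents zeros from escaping to infinity.

\begin{Lem}\label{lecomp}
Let $Z^k$ be admissible on $[0,T_k)$, where $T_k\le+\infty$ and $T_k\to+\infty$. Suppose that $Z^k(0)$ converges in $\cK$ and that $\limsup_{\tau\to T_k}E^k(\tau)\le0$. Suppose also that each $w_i^k$ is nontrivial and has at most $n_i$ zeros. Then $Z^k$ converges locally uniformly to an admissible solution on $[0,+\infty)$, to which Lemma \ref{lefor}(ii) applies. Moreover, there is $\tau_1$ such that no $w_i^k$ vanishes on $[\tau_1,T_k)$ for large $k$.
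\end{Lem}

\begin{proof}
Convergence follows from continuous dependence for the truncated system. Divide $w_i^k$ by the norm of its Cauchy data at $0$. A subsequence converges to a nontrivial solution of the limit equation \eqref{lin}, and this solution has at most $n_i$ zeros. By Lemma \ref{lefor}(i), $w_i^*\ne0$ for every $i$.

Given a small $\delta>0$, choose $\tau_1$ such that $1/r$, $1-\nu$, $|E|$ and $V$ are less than $\delta$ at $\tau_1$. The same then holds for $Z^k$ when $k$ is large. We omit the index $k$. The bound on $dm/dr$ gives $1-\nu\le C\delta$ and $\chi\le C\delta$ on $[\tau_1,T_k)$, so $\dot E\ge|\dot w|^2-Cs^{-2}$ there. By the hypothesis at $T_k$,
\[
\int_{\tau_1}^{T_k}|\dot w|^2\,d\tau\le C\delta,\qquad |\dot w|^2\ge\tfrac12V-C\delta\quad\text{on }[\tau_1,T_k).
\]
Suppose that $w_i$ vanishes after $\tau_1$. Then there is an interval on which $|w_i|\le1/2$ and $|w_i|$ passes from $1/2$ to $0$. On this interval $V\ge c$, so $|\dot w|\ge c$ and $\int|\dot w|^2\ge c\int|\dot w|\ge c$. This is impossible for small $\delta$.
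\end{proof}

We turn to the other end. For a solution with $\nu>0$, recover $U$ from $\chi=\dot U/U$ and put $\mu=rU$. Then $\dot\mu=(\nu+\chi)\mu$ and
\begin{equation}\label{div}
\Big(\frac{\mu a}{s}\dot w_i\Big)^{\textstyle\cdot}=-\frac{\mu b}{s}f_i(w)w_i .
\end{equation}

\begin{Lem}\label{leback}
Let $Z$ be admissible on $(-\infty,0]$, with $\nu>0$ and with every $w_i$ positive near $-\infty$. Then $\uw=\min_iw_i$ is nonincreasing near $-\infty$. As $\tau\to-\infty$,
\[
w\to\one,\qquad r\to0,\qquad P\to0,\qquad 1-\nu+\chi\le C\big(r+|\one-w|\big).
\]
\end{Lem}

\begin{proof}
The function $U$ is nondecreasing and $\nu/U$ is nonincreasing. If $U$ is bounded away from zero, so is $\nu$, and then $r\to0$. In either case $\mu\to0$.

If $w_i=\uw>0$, the signs of the $M_{ij}$ give $f_i(w)\ge1-\uw^2$. Let $J=\mu a\dot\uw/s$. This function is locally of bounded variation and can only jump downwards. Moreover $|J|\le C\mu a\sqrt\eta\to0$. Hence \eqref{div} gives
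\begin{equation}\label{J}
-J(\tau)\ge\int_{-\infty}^\tau\frac{\mu b}{s}\,\uw(1-\uw^2)\,d\tau'\qquad\text{for a.e. $\tau$ near }-\infty .
\end{equation}
In particular, $\uw$ is nonincreasing there.

Suppose that its limit at $-\infty$ is less than $1$. Then $\uw(1-\uw^2)\ge c$ and $V\ge c$ near $-\infty$. By Lemma \ref{lePhi}(i), both $a/s$ and $b/s$ are at least $c/(1+|\dot w|)$. Since $P>0$, \eqref{mono} shows that the set $\{|\dot w|>1\}$ has finite measure with respect to $d\mu/\mu$. As $\dot\mu\le2\mu$, the right-hand side of \eqref{J} is therefore, near $-\infty$, at least
\[
c\int_{-\infty}^\tau 1_{\{|\dot w|\le1\}}\,d\mu
\ge c\mu(\tau)\Big(1-\int_{-\infty}^\tau1_{\{|\dot w|>1\}}\frac{d\mu}\mu\Big)\ge\frac c2\,\mu(\tau).
\]
Using $a\le C(\xi\eta)^{-1/4}$, we obtain
\[
c\le\frac as|\dot\uw|\le\frac{C|\dot\uw|}{V^{1/4}|\dot w|^{1/2}}\le C|\dot\uw|^{1/2}.
\]
This is impossible for a bounded monotone function. Hence $w\to\one$.

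Now $P\le s+\sqrt V$ and $D=0$ give $\nu(\nu+2\chi)\ge1-2\kappa\sqrt V$. Thus $\nu\ge1/8$ near $-\infty$, so $r\to0$ and $P\to0$. The last estimate follows from $1-\nu^2=2\nu\chi+2\kappa(P-s)$ and $\chi\le\sqrt{2\kappa}\,r$.
\end{proof}

We can now solve the Neumann problem outside a ball.

\begin{Prop}\label{prN}
For every $\eps>0$ there is an admissible solution on $[0,+\infty)$ with $r(0)=\eps$ and $\dot w(0)=0$, such that $w$ tends to a vertex of $\cQ$ and each $w_i$ has exactly $n_i$ zeros.
\end{Prop}

\begin{proof}
For $\alpha\in[0,1]^\ell$, solve the truncated system with the data
\[
r=\eps,\qquad w=\alpha,\qquad \dot w=0,\qquad \chi=0,\qquad \nu=\sqrt{\big(1-2\kappa(P-s)\big)_+}.
\]
These data lie in $\cK$, since $P=\sqrt{s^2+V(\alpha)}\ge s$. Let $v_i$ solve \eqref{lin}, with coefficients evaluated at $\hat Z$ and with $v_i(0)=1$, $\dot v_i(0)=0$. Then $w_i=\alpha_iv_i$. Let $\theta_i$ be the angle of $v_i$, normalized by $\theta_i(0)=0$.

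{\sc Step 1}: for all large $T$, the conditions $\alpha_i=0$ and $w(T)\in\cQ$ imply $\theta_i(T)>n_i\pi$.

Otherwise there are counterexamples $\alpha^k\to\alpha$ with $T_k\to+\infty$ and a fixed index $i$. By Lemma \ref{letrunc}(iii), the solution with datum $\alpha$ is admissible on $[0,+\infty)$. It has $w_i\equiv0$, while $v_i$ has at most $n_i$ zeros. This contradicts Lemma \ref{lefor}(i).

{\sc Step 2}: for such $T$, there is an admissible solution on $[0,T]$ with $\alpha_i>0$ and $\theta_i(T)=n_i\pi$ for all $i$.

For $\lambda>0$, consider the continuous functions
\[
\mathcal G_i(\alpha)=\theta_i(T)-n_i\pi+\lambda\operatorname{dist}\big(w(T),\cQ\big)\big(1-|w_i(T)|\big)_+ .
\]
On the face $\alpha_i=1$, Lemma \ref{letrunc}(ii) gives $w_i(T)\ge1$ and $\theta_i(T)\le0$, so $\mathcal G_i\le0$. On the face $\alpha_i=0$ we have $w_i\equiv0$. By Step 1, $\operatorname{dist}(w(T),\cQ)$ is positive on the compact subset of this face where $\theta_i(T)\le n_i\pi$. Thus $\mathcal G_i>0$ on the whole face when $\lambda$ is large. By the Poincar\'e--Miranda theorem \cite{Kul}, the $\mathcal G_i$ have a common zero $\alpha$.

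If $|w_j(T)|>1$ for some $j$, then $\mathcal G_j=0$ gives $\theta_j(T)=n_j\pi$. Hence $\dot w_j(T)=0$, contrary to Lemma \ref{letrunc}(i). So $w(T)\in\cQ$, the solution is admissible, and $\theta_i(T)=n_i\pi$ for all $i$. By Step 1, $\alpha_i>0$.

{\sc Step 3}: conclusion.

The solution of Step 2 has $\dot w(T)=0$, so $E(T)\le0$, and each $w_i$ has exactly $n_i$ zeros. Let $T\to+\infty$ along a sequence for which $\alpha$ converges, and apply Lemma \ref{lecomp}. The limit has nontrivial components, whose zeros are therefore simple and different from $0$. No zero escapes to infinity, so the numbers of zeros are preserved.
\end{proof}

\begin{Prop}\label{prR}
There is an admissible solution on $\R$, with $\nu>0$, which satisfies the conclusions of Lemmas \ref{lefor}(ii) and \ref{leback} and in which each $w_i$ has exactly $n_i$ zeros.
\end{Prop}

\begin{proof}
For $\eps<1$, translate the solution $Z^\eps$ of Proposition \ref{prN} so that $r(0)=1$. It is then defined on $[\tau_\eps,+\infty)$. Since $0<\nu\le1$, we have $\tau_\eps\le\ln\eps$ and $|\ln r|\le|\tau|$. By \eqref{K} and \eqref{grad}, a sequence $Z^\eps$ with $\eps\to0$ converges locally uniformly to an admissible solution $Z$ on $\R$.

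Lemma \ref{lecomp} shows that $w$ tends to a vertex at $+\infty$ and that no zero escapes to $+\infty$. Hence $\nu>0$ on $\R$, and each $w_i$ is nontrivial with at most $n_i$ zeros. System \eqref{S} is invariant under $w_i\mapsto-w_i$, so we may assume that Lemma \ref{leback} applies.

It remains to show that no zero escapes to $-\infty$. Given a small $\delta>0$, choose $\tau_0$ at which $r<\delta$, $P<\delta$ and all $w_i>1/2$. The same holds for $Z^\eps$ when $\eps$ is small. We omit the index $\eps$. By monotonicity, $r<\delta$ and $P<\delta$ on $[\tau_\eps,\tau_0]$, and then $D=0$ gives $\nu\ge1/2$ there. Furthermore,
\[
P+2sa\eta=s\Phi\ge c\big(\sqrt V+|\dot w|\big).
\]
Where $|w_i|\le1/2$ we have $V\ge c$. For small $\delta$ it follows that $|\dot w|\le Csa\eta\le C\dot P$ there. A zero of $w_i$ in $[\tau_\eps,\tau_0]$ would thus give $1/2\le CP(\tau_0)\le C\delta$, which is impossible for small $\delta$.
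\end{proof}

From now on, $Z$ is the solution of Proposition \ref{prR} and $u=\one-w$. The theorem reduces to the behaviour of $u$ at the origin.

\begin{Prop}\label{prS}
Suppose that there is $b_0\ge0$ such that
\begin{equation}\label{origin}
u/s\to b_0\one,\qquad \dot u/s\to2b_0\one\qquad\text{as }\tau\to-\infty .
\end{equation}
Then $Z$ yields a solution with all the properties stated in Theorem \ref{main}.
\end{Prop}

\begin{proof}
{\sc Step 1}: asymptotics.

The functions $1-\nu$ and $\chi$ are $O(1/r)$ at $+\infty$ and $O(r)$ at $-\infty$. Hence $U$ and $\Omega^2=re^{-\tau}$ have positive limits at both ends. We translate $\tau$ and normalize $U$ so that the limits at $+\infty$ equal $1$. Then $U$ and $\Omega$ are Lipschitz near the origin, and we have a smooth solution of \eqref{eq} on $\R^3\setminus\{0\}$. The decay in (i) follows from Lemmas \ref{lefar} and \ref{lefor}. The field $\cB$ is bounded near the origin by \eqref{origin} and is not identically zero, so the energy is finite and positive. Assertion (ii) is clear.

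{\sc Step 2}: smoothness at the origin.

By \eqref{ansatz} and \eqref{origin}, $A$ is the sum of a constant multiple of $\sum L_j(x\times dx)_j$ and a term whose size is $o(|x|)$ and whose gradient is $o(1)$. So $A\in C^1(\R^3)$. The equations for $\nu$ and $\chi$ can be written as
\begin{equation}\label{ell}
-\Delta\Omega=\tfrac\kappa2\big(\Psi(\cB)-1\big)\Omega^5,\qquad
\operatorname{div}(\Omega^2\nabla U)=2\kappa\big(1-\Psi(\cB)+\langle\cH,\cB\rangle\big)\Omega^6U .
\end{equation}
All fluxes are bounded. Therefore \eqref{ell} and the first equation in \eqref{eq} hold weakly across the origin.

Fix $p>3$. On a small ball, a $W^{2,p}$ gauge transformation takes $A$ to some $\tilde A\in W^{1,p}$ with $\operatorname{div}\tilde A=0$; see \cite{Uh} and \cite[Chapter 6]{Weh}. Its curvature is still continuous. A difference quotient $v$ of $\tilde A$ satisfies
\[
\operatorname{curl}(\mathcal M\operatorname{curl}v)-\nabla\operatorname{div}v=\operatorname{div}\mathcal F,
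\]
where $\mathcal M$ is $U\Omega^{-2}$ times an average of the Hessian of $\Psi$. The matrices $\mathcal M$ are equicontinuous and uniformly positive definite, and $v$ and $\mathcal F$ are bounded in $L^p$, uniformly in the increment. The system satisfies the Legendre--Hadamard condition, so the interior $W^{1,p}$ estimate for such systems with continuous coefficients applies \cite[Chapter 7]{GM}. It gives $\tilde A\in W^{2,p}_{\rm loc}$, and hence $\tilde A$ has a H\"older continuous gradient.

Schauder estimates, applied in turn to \eqref{ell} and to the equation for $\tilde A$, now show that $\Omega$, $U$ and $\tilde A$ are smooth. Since $x\cdot A=0$, the connection $A$ is obtained from $\tilde A$ by parallel transport along rays. So $A$ is smooth too.

{\sc Step 3}: holonomy.

Let the $n_i$ be pairwise distinct, and let $\mathfrak h$ be the holonomy algebra at the origin. Parallel transport along rays is trivial, so $\mathfrak h$ contains all values of the curvature. By equivariance it is normalized by $L_1,L_2,L_3$. Thus it contains $\dot W_1(\tau)$, and hence $W_1(\tau)-L_1$, for all $\tau$. In particular $\mathfrak h\neq0$.

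The space $\mathfrak l=\mathfrak h+\operatorname{span}\{L_1,L_2,L_3\}$ is a subalgebra in which $\mathfrak h$ is an ideal. Put
\[
\mathfrak a=\Big\{z\in\R^\ell:\sum z_iX_i\in\mathfrak l\Big\}.
\]
This space contains $\one$ and every $w(\tau)$. For $z\in\mathfrak a$, bracketing with $L_3$ gives $\sum z_iY_i\in\mathfrak l$. For $z,z'\in\mathfrak a$, \eqref{comm} then gives $\sum z_iz_i'T_i\in\mathfrak l$. Bracketing with $L_2$ gives $M(zz')\in\mathfrak a$, where $zz'$ is the componentwise product. Taking $z'=\one$ shows that $M\mathfrak a=\mathfrak a$, and so $zz'\in\mathfrak a$.

Thus $\mathfrak a$ is a unital subalgebra of $\R^\ell$. It separates the indices, because $w_i\not\equiv w_j$ for $i\ne j$. Hence $\mathfrak a=\R^\ell$ and $\mathfrak l=\g$. Since $\g$ is simple, $\mathfrak h=\g$.

Finally, suppose that two such solutions are gauge equivalent. Both satisfy $x\cdot A=0$, so they differ by a constant $g\in G$. Both are equivariant and have full holonomy, so $\Ad(g)$ fixes $L_1,L_2,L_3$. As $L_3$ is regular, $g$ lies in the maximal torus. As $\Ad(g)L_1=L_1$, it acts trivially on every simple root plane. Hence $\Ad(g)$ is the identity, and the two solutions coincide.
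\end{proof}

In the last two sections we work near $\tau=-\infty$, where $\nu\ge1/2$ and $w_i\ge1/2$. We set
\[
\delta(\tau)=\sup_{\tau'\le\tau}\big(r+|u|\big)(\tau').
\]
By Lemma \ref{leback}, $\delta\to0$ and $1-\nu+\chi\le C\delta$.

\section{The ordinary trace case}\label{setr}

Here $a=b=h=1/R$. We combine \eqref{mono} with a virial identity to obtain an almost monotone quantity that controls $q$. Put $z_i=1-w_i^2$ and
\[
\mathcal D=\frac{|\dot u-2u|^2+V-|z|^2}{Rs^2},\qquad
\bar h(\tau)=\frac1{\mu s}\int_{-\infty}^\tau h\,(\mu s)^{\textstyle\cdot}\,d\tau',\qquad
\mathcal Y=q+3-\tfrac43\bar h .
\]
Since
\begin{equation}\label{graph}
V-|z|^2=-\tfrac12\sum_{i\ne j}Q_{ij}(z_i-z_j)^2,
\end{equation}
we have $\mathcal D\ge0$. Moreover $0<\bar h\le1$, $\ \mathcal Y\ge q+1$, and $\dot{\bar h}=(3\nu+\chi)(h-\bar h)$.

\begin{Lem}\label{leY}
Near $-\infty$ we have $\dot{\mathcal Y}\ge\mathcal D-C\delta\mathcal Y$.
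\end{Lem}

\begin{proof}
Let $N=2a\langle u,\dot u\rangle/s$, so that $|N|\le C|u|$. Since $2u_iw_i=z_i-u_i^2$, we have $2\sum k_iu_iw_if_i=V(1+O(\delta))$. From \eqref{div} and \eqref{mono} we get
\begin{align*}
(\mu N)^{\textstyle\cdot}&=\mu s\big(2a\eta+b\xi+O(\delta)b\xi\big),\\
(\mu P)^{\textstyle\cdot}&=h\,(\mu s)^{\textstyle\cdot}+(\nu+\chi)\mu s(2a\eta+b\xi).
\end{align*}
The second identity also shows that $\mu s(2a\eta+b\xi)\le2(\mu P)^{\textstyle\cdot}$. Subtracting the two identities and integrating from $-\infty$, we find
\[
q-N/s=\bar h+O(\delta q).
\]
Expanding the square in $\mathcal D$ and using $|z|^2=4|u|^2(1+O(\delta))$ gives
\[
a\eta+b\xi=\mathcal D+2N/s+O(\delta q).
\]
As $b\xi=q-h$, the last two formulas yield $a\eta-b\xi=\mathcal D+2(h-\bar h)+O(\delta q)$. By \eqref{mono}, $\dot q=2(\nu+\chi)(a\eta-b\xi)+2\chi b\xi$. Therefore
\[
\dot{\mathcal Y}=2(\nu+\chi)\mathcal D+\tfrac83\chi(h-\bar h)+O(\delta q),
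\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for \eqref{Tr}]
By Proposition \ref{prS}, it suffices to prove \eqref{origin}.

{\sc Step 1}: the field is bounded.

By Lemma \ref{leY}, $\mathcal Y(\tau)\le\mathcal Y(\tau_0)\exp\big(C\int_\tau^{\tau_0}\delta\big)$ for $\tau\le\tau_0$. Since $\delta\to0$, this gives $q\le C/r$, that is, $P\le Cr$. Now
\begin{equation}\label{udot}
|\dot u|\le sR=P+2sa\eta\le P+2\dot P .
\end{equation}
Integrating, we get $|u|\le Cr$, so $\delta$ is integrable near $-\infty$. Using Lemma \ref{leY} again, we see that $\mathcal Y$ has a finite limit at $-\infty$ and that $\mathcal D$ is integrable.

In particular $P\le Cs$. By \eqref{udot}, $|u|\le Cs$, so $\xi$ is bounded. Then $\dot P\ge\dot s(h+a\eta)\ge c\dot s$, which gives $q\ge c$. Hence $R=(1+\xi)/q$ is bounded.

{\sc Step 2}: the field converges.

By Step 1, $u/s$ and $\dot u/s$ are bounded. By \eqref{gamma} and \eqref{lin}, so is $\ddot u/s$. Thus $R\mathcal D$ is Lipschitz and integrable, and so it tends to zero. The Dynkin diagram is connected, so \eqref{graph} gives
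\[
(\dot u-2u)/s\to0,\qquad (u_i-u_j)/s\to0\quad\text{for all }i,j .
\]
It follows that $(u/s)^{\textstyle\cdot}\to0$, and that both $\xi$ and $\eta$ equal $4|u|^2/s^2+o(1)$. Hence $h=(1+3\xi)^{-1/2}+o(1)$, and the oscillation of $h$ on intervals of fixed length tends to zero. As $\bar h$ is an average of $h$ with exponentially decaying weight, $\bar h-h\to0$. We conclude that
\[
\mathcal Y=3+\frac{\xi-1/3}{\sqrt{1+3\xi}}+o(1).
\]
The right-hand side, without the error term, is strictly increasing in $\xi$. Since $\mathcal Y$ converges, so does $\xi$. As all $u_i$ are nonnegative, \eqref{origin} follows.
\end{proof}

\section{The symmetrized trace case}\label{sestr}

Now $\ell=1$, and the coefficients $a$ and $b$ are no longer equal. We compare the radial and tangential components of the field directly.

If $w=1$ at some point, then $\dot w=0$ there, and so $w\equiv1$. This is excluded because $n_1\ge1$. Hence $0<w<1$ near $-\infty$, and $\dot w<0$ there by \eqref{J}. We set
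\[
B_\parallel=\sqrt\xi,\qquad B_\perp=\sqrt\eta,\qquad H_\parallel=bB_\parallel,\qquad H_\perp=aB_\perp,\qquad y=B_\perp/B_\parallel .
\]
All these quantities are positive, and \eqref{div} gives
\begin{equation}\label{BH}
(\ln B_\parallel)^{\textstyle\cdot}=2(wy-\nu),\qquad \dot H_\perp=wH_\parallel-(\nu+\chi)H_\perp .
\end{equation}

\begin{Lem}\label{leratio}
There is a smooth function $\rho$ on $(0,+\infty)$, with $\rho'<0$ and $\rho(1)=1$, such that
\[
H_\parallel/H_\perp\ge\rho(y)\quad\text{if }y\le1,\qquad H_\parallel/H_\perp\le\rho(y)\quad\text{if }y\ge1 .
\]
\end{Lem}

\begin{proof}
Let $z=\xi\sigma^2+\eta(1-\sigma^2)$. The quotient $b/a$ is the mean of the increasing function $2\sigma^2/(1-\sigma^2)$ with respect to the measure $(1-\sigma^2)\psi'(z)\,d\sigma$ on $(0,1)$. By \eqref{psi}, $\sqrt z\,\psi'(z)$ increases with $z$. It is therefore nondecreasing in $\sigma$ if $y\le1$, and nonincreasing if $y\ge1$. By Chebyshev's integral inequality, replacing $\psi'(z)$ with $z^{-1/2}$ lowers the mean in the first case and raises it in the second.

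After this replacement, $H_\parallel/H_\perp=b/(ay)$ becomes
\[
\rho(y)=\frac{2\big(I(y)-yI'(y)\big)}{I'(y)},\qquad I(y)=\int_0^1\sqrt{\sigma^2+y^2(1-\sigma^2)}\,d\sigma .
\]
We have $I(1)=1$ and $I'(1)=2/3$, so $\rho(1)=1$. Moreover $\rho'=-2II''/(I')^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for \eqref{STr}]
Again it suffices to prove \eqref{origin}. Let $\lambda=\ln y$. Differentiating $H_\perp=yB_\parallel\,a(B_\parallel^2,y^2B_\parallel^2)$ gives
\[
(\ln H_\perp)^{\textstyle\cdot}=p_1\dot\lambda+p_2(\ln B_\parallel)^{\textstyle\cdot},\qquad
p_1=1+\frac{2\eta a_\eta}a,\quad p_2=1+\frac{2(\xi a_\xi+\eta a_\eta)}a .
\]
By \eqref{psi}, $p_1$ and $p_2$ lie in $(0,1]$. Hence \eqref{BH} becomes
\[
p_1\dot\lambda=wH_\parallel/H_\perp-(\nu+\chi)-2p_2(wy-\nu).
\]
Lemma \ref{leratio} now gives
\[
p_1\dot\lambda\le\rho(y)-1+C\delta\quad\text{if }y\ge1,\qquad
p_1\dot\lambda\ge\tfrac12\big(\rho(y)-1\big)-C\delta\quad\text{if }y\le1 .
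\]
Also $|\rho(y)-1|\ge c\min\{|\lambda|,1\}$. So there is $C_1$ such that
\begin{equation}\label{cone}
\frac{d|\lambda|}{d\tau}\le-c\min\{|\lambda|,1\}\qquad\text{whenever }\min\{|\lambda|,1\}>C_1\delta .
\end{equation}

{\sc Claim}: $\min\{|\lambda|,1\}\le C_1\delta$ near $-\infty$.

Suppose that this fails at some time. Since $\delta$ is nondecreasing, \eqref{cone} shows that it fails at all earlier times and that $|\lambda|\to+\infty$ as $\tau\to-\infty$.

If $y\to+\infty$, then \eqref{BH} and Lemma \ref{leratio} give $\dot H_\perp\le-cH_\perp$ near $-\infty$. So $H_\perp$ is unbounded, contrary to Lemma \ref{lePhi}(i).

If $y\to0$, then $(\ln B_\parallel)^{\textstyle\cdot}\to-2$, so $B_\parallel\to+\infty$ and $H_\parallel\ge cB_\parallel/R\ge c$. By \eqref{BH} and Lemma \ref{leratio}, $\dot H_\perp\ge cH_\parallel\ge c$ near $-\infty$. This contradicts $H_\perp>0$, and the claim is proved.

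The claim gives $y=1+O(\delta)$, and hence $(\ln B_\parallel)^{\textstyle\cdot}=O(\delta)$. Since $\delta\to0$, we get $B_\parallel\le C/r$. Thus $u\le Cr$, and $\delta$ is integrable near $-\infty$. Therefore $B_\parallel$ has a finite limit, and $B_\perp$ has the same limit. As $B_\parallel=\sqrt{k_1}\,(1+w)u/s$ and $B_\perp=\sqrt{k_1}\,\dot u/s$, this is \eqref{origin}.
\end{proof}

\end{document}
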